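\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
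\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\xF}{\mathbb F}\newcommand{\DD}{\mathbb D}\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}\newcommand{\Nv}{\mathrm N}\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spc}{\mathrm{Spc}}\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Spp}{\mathrm{Sp}^{\mathrm{poly}}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}\newcommand{\uNMon}{\underline{\mathrm{NMon}}}
\newcommand{\CatI}{\mathrm{Cat}_\infty}\newcommand{\LCat}{\widehat{\mathrm{Cat}}_\infty}
\newcommand{\HF}{\mathrm H\mathbb Z/2}\newcommand{\fil}{\mathrm{fil}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Span}{Span}\DeclareMathOperator{\Bispan}{Bispan}
\DeclareMathOperator{\NAlg}{NAlg}\DeclareMathOperator{\Ar}{Ar}\DeclareMathOperator{\Lan}{Lan}
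\DeclareMathOperator{\Fam}{Fam}\DeclareMathOperator{\CGrp}{CGrp}\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{Nonconnective normed ring spectra\\ and spectral Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cnossen, Haugseng, Lenz, and Linskens identified connective normed $G$-ring spectra, for a finite group $G$, with Tambara functors valued in spaces. We remove the connectivity hypothesis. For this we construct an $\infty$-category of spectra and polynomial maps, filtered by degree, and prove that arbitrary normed $G$-ring spectra are the product-preserving filtered functors into it from bispans of finite $G$-sets.

The result holds in every ring context of finite degree. In particular, it describes all ultra-commutative global ring spectra for finite groups. When the norms include ordinary products, we show that finite degree is necessary and sufficient for the norms to extend to spectral Mackey functors. Finally, we show that the filtered target cannot be replaced by any ordinary $\infty$-category with finite limits, nor by one with finite products whose commutative groups contain spectra as a full subcategory, compatibly with additive structures.
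\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a finite group. A theorem of Guillou and May \cite{GM} says that a genuine $G$-spectrum is determined by its fixed point spectra and the restrictions and transfers between them:
\begin{equation}\label{eq:GM}
\Sp_G\simeq\Fun^\times(\Span(\xF_G),\Sp),
\end{equation}
where $\xF_G$ is the category of finite $G$-sets. If $R$ is a normed $G$-ring spectrum in the sense of Bachmann and Hoyois \cite{BH}, its fixed points are also related by multiplicative norms. Cnossen, Haugseng, Lenz, and Linskens \cite[Theorem B]{CHLL} proved that these three kinds of operations determine $R$, provided that $R$ is connective:
\begin{equation}\label{eq:CHLL}
\NAlg_G(\Sp_G^{\ge0})\simeq\Fun^\times_{\mathrm{grp}}(\Bispan(\xF_G),\Spc).
\end{equation}
The right-hand side consists of the space-valued Tambara functors. A morphism in $\Bispan(\xF_G)$ is a diagram of finite $G$-sets
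\begin{equation}\label{eq:bispan}
X\xleftarrow{\ f\ }E\xrightarrow{\ m\ }B\xrightarrow{\ a\ }Y,
\end{equation}
and it acts by restriction along $f$, then the norm along $m$, then the transfer along $a$.

Unlike \eqref{eq:GM}, the equivalence \eqref{eq:CHLL} does not see negative homotopy groups, and so it misses periodic theories such as equivariant topological K-theory. The obstacle is that norms are not additive, and hence are not maps of spectra. The purpose of this paper is to prove a multiplicative version of \eqref{eq:GM} with no connectivity assumption.

\subsection*{Spectral Tambara functors}
In an ordinary Tambara functor, the norm along a subgroup of index $d$ is a polynomial map of degree at most $d$. This notion has an analogue for spectra. Write
\[Q=\Sigma^\infty_+\Omega^\infty\colon\Sp\to\Sp,\qquad Q_d=P_dQ,\]
where $P_d$ is Goodwillie's $d$-excisive approximation. We define a \emph{polynomial map of degree $\le d$} from $V$ to $W$ to be a map of spectra $Q_dV\to W$. For Eilenberg--Mac Lane spectra this recovers the classical notion (Example~\ref{ex:passi}).

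Polynomial maps can be composed, and their degrees multiply. They form a \emph{filtered $\infty$-category} $\Spp$, meaning an $\infty$-category enriched in sequences of spaces $\Map_{\le1}\to\Map_{\le2}\to\cdots$. Bispans are filtered too: for $d\ge1$, we say that \eqref{eq:bispan} has degree $\le d$ if all fibers of $m$ have at most $d$ elements.

\begin{introthm}[See Theorem~\ref{thm:G}]\label{intro:A}
For every finite group $G$ there is an equivalence
\[\NAlg_G(\Sp_G)\simeq\Fun^\times_\fil(\Bispan(\xF_G),\Spp)\]
between normed $G$-ring spectra and product-preserving filtered functors. It lifts \eqref{eq:GM}. On connective objects, composing it with $\Omega^\infty\colon\Spp\to\Spc$ gives \eqref{eq:CHLL}.
\end{introthm}

We call the objects on the right \emph{spectral Tambara functors}. Thus a normed ring structure on a $G$-spectrum $R$ is a coherent system of polynomial maps between its fixed point spectra, including norms $Q_{[H:K]}(R^K)\to R^H$. The target $\Spp$ does not depend on $G$, and no grouplike condition is needed.

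\subsection*{General ring contexts}
The authors of \cite{CHLL} work with a \emph{ring context} $F=(\cF,\cF_M,\cF_A)$, in which $\cF_M$ and $\cF_A$ specify the norms and transfers. They construct norms on space-valued Mackey functors in this generality, but extend them to spectra only for finite $G$-sets; compare \cite[Warning 4.3.4]{CHLL}. We say that $F$ has \emph{finite degree} if its norms satisfy a polynomiality condition (Definition~\ref{def:admissible}).

\begin{introthm}[See Theorems~\ref{thm:iff} and~\ref{thm:main}]\label{intro:B}
Let $F$ be a ring context.
\begin{enumerate}
\item If $F$ has finite degree, then its spectral Mackey functors form a normed $\infty$-category $\uSp_F$, and
\[\NAlg(\uSp_F)\simeq\Fun^\times_\fil(\Bispan_{M,A}(\cF),\Spp).\]
\item Suppose that $\cF_M$ contains all fold maps. Then $F$ has finite degree if and only if the norms extend from space-valued to spectral Mackey functors so as to preserve sifted colimits and give presentably symmetric monoidal $\infty$-categories. Such an extension is unique.
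\end{enumerate}
\end{introthm}

So, in the presence of ordinary products, the description by spectral Tambara functors holds whenever the normed structure on spectral Mackey functors exists. The theorem applies to profinite groups and to the bi-incomplete setting of Blumberg and Hill \cite{BlH}. Combined with comparison results of Lenz, Linskens, and P\"utzst\"uck \cite{LLP}, it also gives:

\begin{introcor}[See Corollary~\ref{cor:global}]
Ultra-commutative global ring spectra, for the family of finite groups, are equivalent to product-preserving filtered functors $\Bispan_{\mathbb O,\mathbb O}(\mathbb G)\to\Spp$. Here $\mathbb G$ is the $(2,1)$-category of finite groupoids and $\mathbb O$ consists of the faithful functors.
\end{introcor}

\subsection*{The role of the degrees}
One might hope for a statement with no filtration, in which $\Spc$ in \eqref{eq:CHLL} is simply replaced by another $\infty$-category $\cX$. We disprove this in two forms. Both failures occur already for the trivial group.

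\begin{introthm}[See Theorem~\ref{thm:nogo}]\label{intro:D}
Let $G$ be a finite group and let $\cX$ be an $\infty$-category with finite products.
\begin{enumerate}
\item Let $j\colon\Sp\to\CGrp(\cX)$ be fully faithful. Then there is a normed $G$-ring spectrum $R$ such that $j(R^G)$ is not the additive group at $G/G$ of any Tambara functor in $\cX$.
\item If $\cX$ has finite limits, then $\Fun^\times_{\mathrm{grp}}(\Bispan(\xF_G),\cX)$ is not equivalent to $\NAlg_G(\Sp_G)$, even abstractly.
\end{enumerate}
\end{introthm}

\subsection*{Related work}
The case $G=1$ of \eqref{eq:CHLL} is due to \cite{CHLL1}. After \cite{CHLL}, Lenz, Linskens, and P\"utzst\"uck \cite{LLP} showed that normed $G$-ring spectra are modelled by strictly commutative $G$-ring spectra, and proved a global version of \eqref{eq:CHLL}. Fan \cite{Fan} recently gave an operadic proof of \eqref{eq:CHLL}. All of these Tambara functor models are for connective objects. In particular, the ``spectral Tambara functors'' of \cite{EH,Fan} take values in spaces. The graded Tambara functors of Angeltveit and Bohmann \cite{AB} do see negative degrees, but they describe homotopy groups rather than ring spectra.

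Norms on discrete Mackey functors in general contexts were constructed by Chan \cite{Chan} and Spitz \cite{Spitz}. Hilman, Juran, and Stewart \cite{HJS} construct norms on parametrized spectra obtained by inverting spheres. Their work covers compact Lie groups, which we do not treat. They leave open whether spectral Mackey functors on every atomic orbital $\infty$-category admit norms, and expect that they do not. Example~\ref{ex:FI} confirms this expectation.

Several of our tools come from earlier work. Polynomiality of norms goes back to Tambara \cite{Tam}, and is used for K-theory in \cite{BH,EH}. The extension of polynomial functors to nonconnective objects is due to Brantner--Mathew \cite{BM} and Barwick--Glasman--Mathew--Nikolaus \cite{BGMN}. For the relation between Goodwillie towers and Passi's quotients of group rings, see also Arone \cite{Arone}. The plan of the main proof, a Day convolution argument followed by a localization of bispans, is taken from \cite{CHLL1,CHLL}. We construct the target $\Spp$ and prove filtered versions of both steps.

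\subsection*{Outline}
Section~\ref{sec:fil} sets up filtered $\infty$-categories and proves the localization result. In Section~\ref{sec:poly} we construct $\Spp$ and prove the Day convolution theorem. Section~\ref{sec:normed} combines these to prove Theorem~\ref{intro:B}. In Section~\ref{sec:equiv} we specialize to equivariant and global homotopy theory and prove Theorem~\ref{intro:D}.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\Spc$ and $\Sp$ are the $\infty$-categories of spaces and spectra, and $\LCat$ is that of large $\infty$-categories. We enlarge the universe when necessary.
\item $\Fun^\times$ denotes functors that preserve finite products. We write $\xF$ for finite sets and $\xF[T]$ for the finite coproduct completion of $T$.
\item Numbered references to \cite{CHLL} are to the version of July 2024.
\end{itemize}

\section{Filtered $\infty$-categories and bispans}\label{sec:fil}
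In this section we collect the enriched category theory that we need, and apply it to bispans.

\subsection{Filtered $\infty$-categories}
\begin{defn}
Give the poset $\mathbb N=\{1<2<\cdots\}$ the monoidal structure of multiplication, and give $\cV=\Fun(\mathbb N,\Spc)$ the Day convolution. A \emph{filtered $\infty$-category} $\cZ$ is a $\cV$-enriched $\infty$-category, and a \emph{filtered functor} is a $\cV$-functor. We write $\Map_{\le d}(x,y)$ for the value of $\cZ(x,y)$ at $d$. The underlying $\infty$-category $\cZ_{\le1}$ has mapping spaces $\Map_{\le1}$.
\end{defn}

The maps $\Map_{\le d}\to\Map_{\le d+1}$ are not required to be monomorphisms.

\begin{ex}
A \emph{degree function} on an $\infty$-category $\cK$ assigns $\deg(s)\in\mathbb N$ to each homotopy class of morphisms, so that equivalences have degree $1$ and $\deg(ts)\le\deg(t)\deg(s)$. It makes $\cK$ into a filtered $\infty$-category. Filtered functors between these are the functors that do not increase degrees. Degree functions can be pulled back along any functor. An $\infty$-category with no specified degree function is given the constant function $1$.

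For a sequence $\bd=(d_1,\dots,d_n)$ in $\mathbb N$ with $n\ge0$, let $[\bd]$ be the poset $[n]$ with $\deg(i\to j)=d_{i+1}\cdots d_j$. Let $\DD$ be the category of these objects and the filtered functors between them.
\end{ex}

The \emph{nerve} $\Nv\cZ$ is the presheaf on $\DD$ that sends $[\bd]$ to the space of filtered functors $[\bd]\to\cZ$. A presheaf $P$ on $\DD$ is \emph{Segal} if
\[P(d_1,\dots,d_n)\simeq P(d_1)\times_{P()}\cdots\times_{P()}P(d_n),\]
and it is \emph{complete} if in addition $[n]\mapsto P(1,\dots,1)$ is a complete Segal space. Since $\DD^\op\to\Delta^\op$ is the cocartesian fibration of the monoidal category $\mathbb N$, the following are special cases of standard results.
\begin{itemize}
\item[(E1)] The nerve identifies filtered $\infty$-categories with complete Segal presheaves. Every Segal presheaf maps to a complete one by a map that is surjective on objects and an equivalence on all $\Map_{\le d}$. See \cite[\S4.5, \S5]{GH} and \cite{Hau}.
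\item[(E2)] There are $\infty$-categories $\Fun_\fil(\cK,\cZ)$ whose $k$-simplices are the filtered functors $[k]\times\cK\to\cZ$. (The tensoring over $\CatI$ is the cartesian product because the unit of $\cV$ is terminal.)
\item[(E3)] Every filtered $\infty$-category embeds fully faithfully in a presentable $\cV$-module $\cM$. For such $\cM$ and small $\cK$, the $\infty$-category $\Fun_\fil(\cK,\cM)$ is presentable. The evaluation functors are jointly conservative and preserve limits and colimits, and $\ev_x$ has the left adjoint $z\mapsto\cK(x,-)\otimes z$. See \cite{Hin,Hei}.
\end{itemize}

Over $[\bd]$, filtered functors reduce to ordinary ones.

\begin{lemma}\label{lem:Zd}
Let $\cZ$ be a filtered $\infty$-category and let $\bd$ have length $n$. There is an $\infty$-category $\cZ_\bd$ over $[n]$ with fibers $\cZ_{\le1}$ and with mapping spaces $\Map_{\le\deg(i\to j)}$ over $i\to j$. For any $\infty$-category $\cK$ over $[n]$, with degrees pulled back from $[\bd]$, the space of filtered functors $\cK\to\cZ$ is naturally equivalent to $\Map_{/[n]}(\cK,\cZ_\bd)$.
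\end{lemma}
\begin{proof}
The forgetful functor $u\colon\DD_{/[\bd]}\to\Delta_{/[n]}$ has a right adjoint $r$, given by pulling back degrees. Hence $u^*$ is left adjoint to $r^*$ on presheaves. As a presheaf over $[\bd]$, the nerve $\Nv\cK$ is $u^*$ applied to the complete Segal space of $\cK$. Define $\cZ_\bd$ by applying $r^*$ to the restriction of $\Nv\cZ$. This is a Segal space with the stated fibers and mapping spaces, and it is complete because its fibers are.
\end{proof}

\begin{observation}\label{obs:cyl}
Let $\cT\to[n]$ be the cocartesian fibration of functors $H_i\colon\cT_{i-1}\to\cT_i$. Then $\cT$ is obtained by gluing the mapping cylinders of the $H_i$ along the $\cT_i$. This is \cite[3.1]{GHN} for $n=1$, and it follows in general because cocartesian fibrations are exponentiable. So a functor out of $\cT$ amounts to functors $h_i$ out of the $\cT_i$ and transformations $h_{i-1}\to h_iH_i$.
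\end{observation}

\subsection{Filtered bispans}\label{sec:bispans}
\begin{defn}[{\cite[4.1.1, 4.3.2]{CHLL}}]
Let $\cF$ be a small extensive $\infty$-category with pullbacks. A wide subcategory is \emph{weakly extensive} if its morphisms are closed under base change and finite coproducts. It is \emph{extensive} if it also contains the fold maps $X^{\amalg n}\to X$ for all $n\ge0$. A \emph{ring context} is a triple $F=(\cF,\cF_M,\cF_A)$ with $\cF_M$ weakly extensive and $\cF_A$ extensive, subject to the following condition. For $m\colon X\to Y$ in $\cF_M$, the functor $m^*\colon\cF_{/Y}\to\cF_{/X}$ has a right adjoint $m_*$, and $m_*$ preserves the morphisms lying in $\cF_A$.
\end{defn}

Fix a ring context. Put $\cB=\Bispan_{M,A}(\cF)=\Span_A(\Span_M(\cF)^\op)$. Its morphisms are the diagrams \eqref{eq:bispan} with $m\in\cF_M$ and $a\in\cF_A$. We recall three facts from \cite[4.1.7, 4.1.10, 4.2.1, 4.2.3]{CHLL}.

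First, the semiadditive $\infty$-categories $\cA(X)=\Span_A(\cF_{/X})$ form a product-preserving functor $\cA\colon\Span_M(\cF)\to\CatI$, in which the span $(f,m)$ acts by $m_*f^*$.

Second, the cocartesian fibration of $\cA$ is
\[\cE=\Span_{A\text{-fw}}\big(\Span_{M\text{-pb}}(\Ar(\cF))^\op\big)\to\Span_M(\cF).\]
Here $M$-pb denotes the pullback squares over morphisms of $\cF_M$, and $A$-fw the squares that are invertible on targets and lie in $\cF_A$ on sources. So a morphism of $\cE$ is a diagram
\[\begin{tikzcd}[row sep=small]
E_0\ar[d]&E_1\ar[l]\ar[r]\ar[d]&E_2\ar[r,"a"]\ar[d]&E_3\ar[d]\\
X_0&X_1\ar[l]\ar[r,"m"']&X_2\ar[r,equal]&X_2
\end{tikzcd}\]
whose middle square is a pullback. The bottom row gives the fibration, and the top row gives a functor $p\colon\cE\to\cB$.

Third, for $f\colon X\to Y$ in $\cF$, the functor $f^*\colon\cA(Y)\to\cA(X)$ is \emph{left} adjoint to the functor $f_!$ given by composition with $f$. The counit at $E\to X$ corresponds to the backward morphism
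\begin{equation}\label{eq:w}
w_{E,f}\colon(E\to Y)\longrightarrow(E\to X)
\end{equation}
of $\cE$ that is the identity on $E$.

\begin{defn}
A \emph{degree function on $F$} is a degree function on $\cF_M$ that does not increase under base change. We then give a span $(f,m)$ and a bispan $(f,m,a)$ the degree $\deg(m)$, and we give $\cE$ the degrees pulled back from $\Span_M(\cF)$.
\end{defn}

The $\cF_M$-leg of a composite of two spans or bispans is a composite of base changes of their $\cF_M$-legs. So these are degree functions, and $p$ is a filtered functor. The following is a filtered version of the localization result used in \cite[4.2.4]{CHLL}.

\begin{propn}\label{prop:loc}
For every filtered $\infty$-category $\cZ$, the functor
\[p^*\colon\Fun_\fil(\cB,\cZ)\to\Fun_\fil(\cE,\cZ)\]
is fully faithful. Its image consists of the functors that send all $w_{E,f}$ to equivalences in $\cZ_{\le1}$.
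\end{propn}
\begin{proof}
Since $p$ is essentially surjective, (E3) lets us assume that $\cZ$ is a presentable $\cV$-module. Consider the subcategories
\[i\colon\cE_0=\Span_{M\text{-pb}}(\Ar(\cF))\to\cE,\qquad j\colon\cB_0=\Span_M(\cF)\to\cB\]
of bispans with invertible last leg, and let $p_0\colon\cE_0\to\cB_0$ be the restriction of $p$.

We first prove the statement for $p_0$. The functor $E\mapsto\id_E$ induces a filtered section $c$ of $p_0$. In $\Ar(\cF)$ there is a natural map $\id_E\to(E\to X)$, and its naturality squares along $M$-pb morphisms are pullbacks. Applying $\Span$ to the resulting map of span pairs out of $\Ar(\cF)\times[1]$ gives a transformation $\eta\colon\id\to cp_0$. Its components have degree $1$, so it is a transformation of filtered functors. As $p_0$ inverts $\eta$, the functors $p_0^*$ and $c^*$ are inverse equivalences between $\Fun_\fil(\cB_0,\cZ)$ and the functors that invert $\eta$. Each component of $\eta$ has the form \eqref{eq:w}, and $\eta_{E\to Y}\simeq\eta_{E\to X}\circ w_{E,f}$. Thus inverting $\eta$ is the same as inverting all $w_{E,f}$.

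Next we compute the left adjoints $i_!$ and $j_!$ of restriction. For $e=(E\to X)$, let $S(e)$ be the space of $A$-fw morphisms $e'\to e$. The degree of a morphism of $\cE$ does not depend on its last leg. So the description of mapping spaces in a span category gives an equivalence
\[\colim_{e'\in S(e)}\cE_0(x,e')\simeq\cE(x,e)\]
in $\cV$. Hence the canonical map
\[\colim_{e'\in S(e)}\Psi(e')\to(i_!\Psi)(e)\]
is an equivalence for $\Psi=\cE_0(x,-)\otimes z$. These functors generate under colimits, so it is an equivalence for all $\Psi$. The same formula holds for $j_!$, with the space $S(E)$ of morphisms $E'\to E$ in $\cF_A$. Since $p$ induces an equivalence $S(e)\simeq S(E)$, the Beck--Chevalley map $i_!p_0^*\to p^*j_!$ is invertible.

It follows that $p^*$ induces equivalences
\[\Map(j_!\Psi,\Phi)\simeq\Map(\Psi,j^*\Phi)\simeq\Map(p_0^*\Psi,i^*p^*\Phi)\simeq\Map(p^*j_!\Psi,p^*\Phi).\]
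The objects $j_!\Psi$ generate under colimits and $p^*$ preserves colimits. So $p^*$ is fully faithful, and its image is closed under colimits. Functors in the image clearly invert the $w_{E,f}$. Conversely, if $\Phi$ inverts them, then $i^*\Phi$ lies in the image of $p_0^*$. By induction and the Beck--Chevalley equivalence, every $(i_!i^*)^{k+1}\Phi$ lies in the image of $p^*$. Since $i^*$ is monadic, $\Phi$ is the geometric realization of these objects, and so it lies in the image too.
\end{proof}

\section{Polynomial maps of spectra}\label{sec:poly}
We now construct $\Spp$ and describe filtered functors into it.

\subsection{Polynomial functors}
Throughout this subsection, $\cD$ is a presentable stable $\infty$-category. The results here adapt \cite[2.15, 2.19]{BGMN} from additive to semiadditive sources.

\begin{defn}
Let $g$ be a functor from an $\infty$-category with finite coproducts to $\cD$. We say that $g$ has \emph{degree $\le d$} if, for all objects $a_0,\dots,a_d$, the cube
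\[S\mapsto g\Big(\coprod_{i\in S}a_i\Big),\qquad S\subseteq\{0,\dots,d\},\]
is cocartesian. A functor between presentable stable $\infty$-categories is \emph{$d$-polynomial} if it has degree $\le d$ and preserves sifted colimits. It is \emph{polynomial} if it is $d$-polynomial for some $d$.
\end{defn}

For additive sources this is the degree of Eilenberg and Mac Lane. In particular, a composite of a $d$-polynomial and an $e$-polynomial functor is $de$-polynomial \cite[\S2.2]{BGMN}.

We use the following facts from \cite[\S6.1.1]{HA}. Let $H$ be a functor from a pointed $\infty$-category with finite colimits to $\cD$. Its universal $d$-excisive approximation is $P_dH=\colim_kT_d^kH$, where
\begin{equation}\label{eq:Td}
T_dH(x)=\lim_{\emptyset\ne S\subseteq\{0,\dots,d\}}H(x*S),\qquad x*S\simeq(\Sigma x)^{\amalg(|S|-1)}.
\end{equation}
Thus $P_d$ commutes with precomposition by right exact functors, and with postcomposition by colimit-preserving functors of presentable stable $\infty$-categories.

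\begin{lemma}\label{lem:exc}
Let $\cU$ be presentable and semiadditive. If $g\colon\cU\to\cD$ preserves sifted colimits and has degree $\le d$, then $g$ is $d$-excisive.
\end{lemma}
\begin{proof}
Consider the strongly cocartesian cube generated by maps $x\to x_i$ for $0\le i\le d$. The bar construction writes $x\to x_i$ as a geometric realization of summand inclusions $x\to x\oplus x^{\oplus k}\oplus x_i$. So we may assume that $x_i=x\oplus z_i$. Let $h(u)$ be the total cofiber of the cube $S\mapsto g(u\oplus\bigoplus_{i\in S}z_i)$, where $S\subseteq\{1,\dots,d\}$. By hypothesis, $h(0)\to h(u)$ is an equivalence for all $u$. Hence so is $h(x)\to h(x\oplus z_0)$, as required.
\end{proof}

For a small semiadditive $\infty$-category $\cA$, put
\[\cU_\cA=\Fun^\times(\cA,\Spc),\qquad\cC_\cA=\Fun^\times(\cA,\Sp).\]
Then $\cU_\cA$ is the sifted cocompletion of $\cA^\op$, and its objects take values in commutative monoids. Pointwise group completion gives a left adjoint $\ell\colon\cU_\cA\to\cC_\cA$ of $\Omega^\infty$. It identifies grouplike objects with pointwise connective ones. We write $[a]=\ell\Map(a,-)$.

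\begin{lemma}\label{lem:Pd}
Let $\theta\colon H\to H'$ be a transformation of functors $\cC_\cA\to\cD$ that preserve filtered colimits. If $\theta$ is an equivalence on connective objects, then $P_d\theta$ is an equivalence.
\end{lemma}
\begin{proof}
By \eqref{eq:Td}, $T_d^k\theta$ is an equivalence on $(-k)$-connective objects. So $P_d\theta$ is an equivalence on objects that are bounded below. Both $P_dH$ and $P_dH'$ preserve filtered colimits, and $M\simeq\colim_k\tau_{\ge-k}M$ for every $M$.
\end{proof}

\begin{propn}\label{prop:extend}
Restriction along $\ell$ is an equivalence from $d$-polynomial functors $\cC_\cA\to\cD$ to functors $\cU_\cA\to\cD$ that preserve sifted colimits and have degree $\le d$ on $\cA^\op$.
\end{propn}
\begin{proof}
For $d$-polynomial $H$ and $H'$ we have $\Nat(H\ell,H'\ell)\simeq\Nat(H\ell\Omega^\infty,H')$. The functor $H'$ is $d$-excisive by Lemma~\ref{lem:exc}, and the counit $H\ell\Omega^\infty\to H$ is a $P_d$-equivalence by Lemma~\ref{lem:Pd}. This proves full faithfulness.

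Let $g$ lie in the target. It has degree $\le d$ on all of $\cU_\cA$, since the total cofibers in question preserve sifted colimits in each variable. So $g$ is $d$-excisive. Put $H=P_d(g\Omega^\infty)$. Suspensions in $\cU_\cA$ are grouplike, so $T_d$ inverts the unit $g\to g\Omega^\infty\ell$. Therefore
\[H\ell\simeq P_d(g\Omega^\infty\ell)\simeq P_dg\simeq g.\]
It remains to see that $H$ preserves sifted colimits. It preserves filtered colimits by construction. It preserves sifted colimits of connective objects, because it agrees with $g\Omega^\infty$ on these. Using $H\simeq T_dH$, we get the same for $(-k)$-connective objects by induction. Finally, any diagram is the filtered colimit of its $(-k)$-connective covers.
\end{proof}

Let $f\colon\cA\to\cA'$ be any functor of small semiadditive $\infty$-categories. Left Kan extension restricts to a functor $\Lan_f\colon\cU_\cA\to\cU_{\cA'}$ \cite[3.3.2]{CHLL}, which extends $f^\op$ and preserves sifted colimits. We say that $f$ has \emph{degree $\le d$} if the functor $a\mapsto[fa]$ on $\cA^\op$ does.

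\begin{cor}\label{cor:diagram}
Let $\cA\colon\cI\to\CatI$ be a diagram of semiadditive $\infty$-categories and functors of finite degree. The functors $\ell\colon\cU_{\cA(i)}\to\cC_{\cA(i)}$ extend uniquely to a natural transformation from $\cU_{\cA(-)}$ to a diagram of polynomial functors. If $\cA(s)$ has degree $\le d$, then the corresponding functor is $d$-polynomial.
\end{cor}
\begin{proof}
Let $\mathcal S\subseteq\CatI$ be the full subcategory of semiadditive $\infty$-categories. Let $\mathcal S'$ be the subcategory of $\mathcal S\times_{\LCat}\Ar(\LCat)$ whose objects are the pairs $(\cA,\ell\colon\cU_\cA\to\cC_\cA)$ and whose morphisms are polynomial on $\cC_\cA$. By Proposition~\ref{prop:extend}, the functor $\mathcal S'\to\mathcal S$ is given on mapping spaces by the inclusion of the functors of finite degree. These include all equivalences. So $\mathcal S'\to\mathcal S$ is the inclusion of a wide subcategory, and $\cA$ factors through it uniquely. The last assertion is part of Proposition~\ref{prop:extend}.
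\end{proof}

Composing polynomial extensions also shows that degrees of functors between semiadditive $\infty$-categories are submultiplicative.

\subsection{The filtered $\infty$-category of spectra}
Recall that $Q=\Sigma^\infty_+\Omega^\infty$ and $Q_d=P_dQ$. The layers of this Goodwillie tower are the functors $V\mapsto(V^{\otimes k})_{h\Sigma_k}$; see for example \cite{Kuhn}. Hence $Q_d$ is $d$-polynomial. Moreover $Q_1V\simeq\mathbb S\oplus V$, and the composite $QV\to Q_1V\to V$ is the counit. To compose polynomial maps coherently we use a universal property.

\begin{defn}
Let $\cK$ be an $\infty$-category with a degree function. A \emph{polynomial family} over $\cK$ is a cocartesian fibration $\cT\to\cK$ with a functor $\omega\colon\cT\to\Spc$ such that:
\begin{itemize}
\item the fibers are presentable and stable, and $\omega$ is left exact on each of them;
\item transport along each morphism $s$ is $\deg(s)$-polynomial.
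\end{itemize}
A morphism of families is a fiberwise exact functor over $\cK\times\Spc$. It need not preserve cocartesian edges. We obtain an $\infty$-category $\Fam(\cK)$, which is contravariant in filtered functors by pullback. We give $\cT$ the degrees pulled back from $\cK$.
\end{defn}

For $\bd=(d_1,\dots,d_n)$, let $\cP_\bd\to[n]$ be the cocartesian fibration of
\[\Sp\xrightarrow{Q_{d_1}}\Sp\to\cdots\xrightarrow{Q_{d_n}}\Sp.\]
The maps $Q\to Q_{d_i}$ are adjoint to transformations $\Omega^\infty\to\Omega^\infty Q_{d_i}$. These define a functor $\cP_\bd\to\Spc$ that makes $\cP_\bd$ a polynomial family over $[\bd]$.

\begin{lemma}\label{lem:terminal}
The family $\cP_\bd$ is terminal in $\Fam([\bd])$.
\end{lemma}
\begin{proof}
Let $\cT$ be a family with transport functors $H_i$. It suffices to show that fiberwise exact functors $\cT\to\cP_\bd$ over $[n]$ correspond to fiberwise left exact functors $\cT\to\Spc$. We use Observation~\ref{obs:cyl}. On each fiber, exact functors $h_i\colon\cT_i\to\Sp$ correspond to left exact functors $\Omega^\infty h_i$ by \cite[1.4.2.23]{HA}. For the transformations we have
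\[\Nat(Q_{d_i}h_{i-1},h_iH_i)\simeq\Nat(Qh_{i-1},h_iH_i)\simeq\Nat(\Omega^\infty h_{i-1},\Omega^\infty h_iH_i),\]
because $h_iH_i$ is $d_i$-excisive and $Q_{d_i}h_{i-1}\simeq P_{d_i}(Qh_{i-1})$.
\end{proof}

\begin{construction}\label{con:Spp}
Let $q\colon\cW\to\DD^\op$ be the cocartesian fibration of $[\bd]\mapsto\Fam([\bd])$. Since its fibers have terminal objects, $q$ has a right adjoint section $t$ with $t[\bd]=\cP_\bd$. Families equipped with a section form a left fibration over $\cW$. It classifies a functor $\Gamma$ that sends a family to its space of sections. Define a presheaf on $\DD$ by $\Pol=\Gamma\circ t$.

A point of $\Pol(\bd)$ consists of spectra $V_0,\dots,V_n$ and maps $Q_{d_i}V_{i-1}\to V_i$. The restriction of $\cP_\bd$ to a subinterval is again the terminal family, so $\Pol$ is a Segal presheaf. We define $\Spp$ to be its completion. Thus the objects of $\Spp$ are spectra, and
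\[\Map_{\le d}(V,W)\simeq\Map_\Sp(Q_dV,W).\]
Composing sections with $\omega$ gives a transformation $\Gamma\to\Nv\Spc\circ q$, and hence a filtered functor $\Omega^\infty\colon\Spp\to\Spc$.
\end{construction}

\begin{construction}\label{con:lift}
Let $(\cT,\omega)$ be a polynomial family over $\cK$. For a filtered functor $\sigma\colon[\bd]\to\cK$, the fiber of $\Nv\cT\to\Nv\cK$ over $\sigma$ is $\Gamma(\sigma^*\cT)$. The unit $\id\to tq$ gives maps $\Gamma(\sigma^*\cT)\to\Pol(\bd)$ that are natural in $\sigma$. Together they form a map $\Nv\cT\to\Pol$. We obtain a filtered functor
\[\tilde\omega\colon\cT\to\Spp\qquad\text{with}\qquad\Omega^\infty\tilde\omega\simeq\omega.\]
By naturality of the unit, this lift of $\omega$ is compatible with pullback and with morphisms of families.
\end{construction}

Put $\Aff=\Spp_{\le1}$. The family $(\Sp,\Omega^\infty)$ over a point gives an essentially surjective functor $\iota\colon\Sp\to\Aff$.

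\begin{observation}\label{obs:edge}
Apply Construction~\ref{con:lift} to $\cP_{(d)}$. By Lemma~\ref{lem:Zd} we get a functor $\cP_{(d)}\to\Spp_{(d)}$ over $[1]$. It is $\iota$ on both fibers, and by construction it is an equivalence on mapping spaces over $0\to1$.

Consequently, let $\cK\to[1]$ be the cocartesian fibration of a functor $f\colon\cK_0\to\cK_1$, with degrees pulled back from $[(d)]$, and fix functors $h_i\colon\cK_i\to\Sp$. The space of filtered functors $\cK\to\Spp$ that extend $\iota h_0$ and $\iota h_1$ is $\Nat(Q_dh_0,h_1f)$. Composition with $\Omega^\infty$ corresponds to restriction along $Q\to Q_d$.
\end{observation}

\begin{lemma}\label{lem:aff}
The functor $\iota$ is conservative and preserves finite products. For semiadditive $\cA$, it induces an equivalence $\cC_\cA\simeq\Fun^\times(\cA,\Aff)$.
\end{lemma}
\begin{proof}
The map from the constant family $\Sp\times[1]$ to $\cP_{(1)}$ is given by the projection $Q_1V\to V$. So on mapping spaces, $\iota$ is the natural map $\Map(V,W)\to\Map(\mathbb S\oplus V,W)$. It follows that $\iota$ preserves finite products and induces a fully faithful functor $\Sp\to\Aff_*$ to pointed objects. Each $\iota V$ is a group object, so translation carries its zero to any other base point. Hence $\Sp\simeq\Aff_*$. The forgetful functor $\Aff_*\to\Aff$ is conservative, and it induces an equivalence on $\Fun^\times(\cA,-)$ because $\cA$ is pointed.
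\end{proof}

\begin{ex}\label{ex:passi}
For connective $V$, the spectrum $Q_dV$ is connective and $\pi_0Q_dV\cong\mathbb Z[\pi_0V]/I^{d+1}$, where $I$ is the augmentation ideal. Indeed, both sides preserve sifted colimits, so it suffices to compare them on finite sums of copies of $\mathbb S$. There, both corepresent evaluation at $\mathbb S$ among functors of degree $\le d$ to abelian groups. This is classical for the right side, and it follows from Proposition~\ref{prop:extend} for the left side. So for abelian groups $A$ and $B$, the space $\Map_{\le d}(\mathrm HA,\mathrm HB)$ is the set of functions $A\to B$ whose $(d+1)$-fold differences vanish; see \cite[\S3.1]{BGMN}.
\end{ex}

\subsection{Polynomial Day convolution}
Let $\cI$ be a small $\infty$-category with a degree function. Let $\cA\colon\cI\to\CatI$ be a diagram of semiadditive $\infty$-categories such that each $\cA(s)$ has degree $\le\deg(s)$. Write $\cE$, $\cU$, and $\cC$ for the cocartesian fibrations over $\cI$ of $\cA$, of $\cU_{\cA(-)}$, and of the diagram $\cC_{\cA(-)}$ from Corollary~\ref{cor:diagram}. We give them the degrees pulled back from $\cI$.

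\begin{construction}\label{con:theta}
There is an evaluation functor $\cE\times_\cI\cU\to\Spc$ \cite[3.3.6]{CHLL}. The functor $\ell\colon\cU\to\cC$ preserves cocartesian edges, so its fiberwise right adjoints assemble into a right adjoint $\Omega^\infty$ relative to $\cI$, by the dual of \cite[7.3.2.6]{HA}. Composing these gives
\[\omega\colon\cE\times_\cI\cC\to\Spc,\qquad(a,M)\mapsto\Omega^\infty M(a).\]
Let $s$ be a morphism of $\cI$, with transport functors $f$ in $\cE$ and $H$ in $\cC$. On cocartesian edges over $s$, the functor $\omega$ is given by the map $\Omega^\infty M\to(\Omega^\infty HM)\circ f$ adjoint to
\begin{equation}\label{eq:counit}
\ell\Lan_f\Omega^\infty M\simeq H\ell\Omega^\infty M\to HM.
\end{equation}
The pair $(\cE\times_\cI\cC,\omega)$ is a polynomial family over $\cE$, so $\omega$ lifts to a filtered functor $\tilde\omega$ to $\Spp$. Over $i\in\cI$, evaluation is a morphism from this family to the constant family $\cA(i)\times\Sp$. So $\tilde\omega$ restricts there to $(a,M)\mapsto\iota M(a)$. Composition with $\tilde\omega$ defines
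\[\Theta\colon\Fun_{/\cI}(\cI,\cC)\to\Fun_\fil(\cE,\Spp).\]
\end{construction}

\begin{thm}\label{thm:day}
The functor $\Theta$ is fully faithful. Its image consists of the filtered functors whose restrictions $\cA(i)\to\Aff$ preserve finite products.
\end{thm}
\begin{proof}
For a presheaf $K$ on $\DD$ with a map to $\Nv\cI$, composition with $\tilde\omega$ gives
\[\Theta_K\colon\Map_{/\Nv\cI}(K,\Nv\cC)\to\Map^\times(\Nv\cE\times_{\Nv\cI}K,\Nv\Spp).\]
Here $\Map^\times$ consists of the maps that preserve finite products over every vertex of $K$. We show that each $\Theta_K$ is an equivalence. The cases $K=\Nv([k]\times\cI)$ then give the theorem.

Both sides send colimits in $K$ to limits, because colimits of presheaves are universal. So we may assume that $K=[\bd]$, say of length $n$. Then the source is the space of sections of $\cC\times_\cI[n]$. By Lemma~\ref{lem:Zd}, the target is the space of fiberwise product-preserving functors $\cE\times_\cI[n]\to\Spp_\bd$ over $[n]$. By Observation~\ref{obs:cyl}, both sides are iterated fiber products of the cases $n\le1$. The case $n=0$ is Lemma~\ref{lem:aff}.

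Now let $\bd=(d)$. We are given a functor $f\colon\cA_0\to\cA_1$ of degree $\le d$, with polynomial extension $H\colon\cC_{\cA_0}\to\cC_{\cA_1}$. By Observation~\ref{obs:edge}, $\tilde\omega$ is given by a map
\[\alpha_M\colon Q_d\circ M\to(HM)\circ f\]
in $\Fun(\cA_0,\Sp)$, naturally in $M\in\cC_{\cA_0}$. By the case $n=0$, it suffices to check that $\Theta_K$ is an equivalence on the fibers over each pair $(M,M')\in\cC_{\cA_0}\times\cC_{\cA_1}$. By the same observation, the map on fibers is the map
\[\Map(HM,M')\to\Nat(Q_d\circ M,M'\circ f)\]
induced by $\alpha_M$. Let $L\colon\Fun(\cA_0,\Sp)\to\cC_{\cA_1}$ be left adjoint to restriction along $f$. We must show that the second map in
\[L(Q\circ M)\to L(Q_d\circ M)\to HM\]
is an equivalence.

Regard all three terms as functors of $M$. As $L$ preserves colimits, the first map is the $d$-excisive approximation. By adjunction,
\[\Map(L(Q\circ M),M')\simeq\Nat(\Omega^\infty M,\Omega^\infty M'\circ f)\simeq\Map(\ell\Lan_f\Omega^\infty M,M').\]
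Since $\Omega^\infty\tilde\omega\simeq\omega$, this identifies the composite with \eqref{eq:counit}. That map is an equivalence for connective $M$, so it is a $P_d$-equivalence by Lemma~\ref{lem:Pd}. The second map is therefore a $P_d$-equivalence between $d$-excisive functors, and hence an equivalence.
\end{proof}

\section{Normed ring spectra}\label{sec:normed}
We return to a ring context $F$ and the notation of \S\ref{sec:bispans}. As in \cite[\S3.2]{CHLL}, a \emph{normed $\infty$-category} is a product-preserving functor $\Span_M(\cF)\to\LCat$. A \emph{normed algebra} in it is a section of its cocartesian fibration that is cocartesian over backward morphisms, and we write $\NAlg$ for the $\infty$-category of these. The basic example is the normed $\infty$-category $\uNMon_F=\cU_{\cA(-)}$ of \cite[4.1.8]{CHLL}.

\subsection{Norms on spectral Mackey functors}
\begin{defn}\label{def:admissible}
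A degree function on $F$ is \emph{admissible} if $m_*\colon\cA(X)\to\cA(Y)$ has degree $\le\deg(m)$ for every $m\colon X\to Y$ in $\cF_M$. We say that $F$ has \emph{finite degree} if it has an admissible degree function.
\end{defn}

\begin{construction}\label{con:SpF}
Suppose that $F$ has finite degree. The functors $f^*$ preserve sums, so $m_*f^*$ has degree $\le\deg(m)$. Corollary~\ref{cor:diagram} therefore gives a functor
\[\uSp_F\colon\Span_M(\cF)\to\LCat,\qquad X\mapsto\Fun^\times(\Span_A(\cF_{/X}),\Sp),\]
and a transformation $\ell\colon\uNMon_F\to\uSp_F$. Neither depends on the degree function.

Since $f^*$ is left adjoint to $f_!$, the functor $\Lan_{f^*}$ is precomposition with $f_!$. On spectral Mackey functors, precomposition with $f_!$ preserves colimits and commutes with $\ell$. So it is the restriction functor of $\uSp_F$. In particular $\uSp_F$ preserves finite products, and it is a normed $\infty$-category.
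\end{construction}

\begin{observation}\label{obs:cube}
Let $m\colon X\to Y$ lie in $\cF_M$ and let $E_0,\dots,E_d\in\cF_{/X}$. Put
\[Z^S=m_*\Big(\coprod_{i\in S}E_i\Big),\qquad Z=Z^{\{0,\dots,d\}}.\]
The functor $\cF_{/X}\to\cA(X)^\op$ is essentially surjective and preserves finite coproducts. So $m_*$ has degree $\le d$ if and only if all such cubes $S\mapsto[Z^S]$ are cocartesian in $\cC_{\cA(Y)}$.

The counit $Z\times_YX\to\coprod_iE_i$ decomposes its source as $\coprod_iX_i$. Each $Z^S\to Z$ is a monomorphism. By adjunction, a map $W\to Z$ factors through $Z^S$ if and only if $W\times_ZX_i$ is initial for all $i\notin S$.
\end{observation}

\begin{propn}\label{prop:orbital}
Suppose that $\cF=\xF[T]$. Assume that for each $m\colon X\to Y$ in $\cF_M$ there is a $d\ge1$ such that $t\times_YX$ has at most $d$ components for all $t\in T$ and all maps $t\to Y$. Then the least such $d$ defines an admissible degree function.
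\end{propn}
\begin{proof}
It is clearly a degree function on $F$. Use the notation of Observation~\ref{obs:cube} with $d=\deg(m)$. The cube $[Z^S]$ is the sum of the cubes $[Z^S\times_Zt]$ over the components $t$ of $Z$. For each $t$, the object $t\times_YX=\coprod_{i=0}^dt\times_ZX_i$ has at most $d$ components, so some $t\times_ZX_i$ is initial. The cube $Z^S\times_Zt$ is then constant in direction $i$, and so its image is cocartesian.
\end{proof}

We next show that finite degree is necessary. If $\cF_M$ is extensive, then $\Span_M(\cF)$ is semiadditive. A normed $\infty$-category then takes values in symmetric monoidal $\infty$-categories and symmetric monoidal functors.

\begin{defn}
Suppose that $\cF_M$ is extensive. A \emph{stable normed structure} for $F$ is a normed $\infty$-category with values $\cC_{\cA(X)}$, together with an extension of the functors $\ell$ to a transformation from $\uNMon_F$. We require that each value is presentably symmetric monoidal and that all restriction and norm functors preserve sifted colimits.
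\end{defn}

\begin{thm}\label{thm:iff}
Suppose that $\cF_M$ is extensive. A stable normed structure exists if and only if $F$ has finite degree. In that case it is unique, and it is given by $\uSp_F$.
\end{thm}
\begin{proof}
Suppose that $F$ has finite degree. We only need to check that the tensor product on $\uSp_F(X)$ preserves colimits in each variable. It is the polynomial extension of $(E,E')\mapsto[E\times_XE']$. This functor preserves sums in each variable, so it has an extension that preserves colimits in each variable. That extension is $2$-polynomial, and hence it is the tensor product by Proposition~\ref{prop:extend}.

Conversely, fix a stable normed structure, with norms $m_\otimes$. The unit $\one=[X]$ of $\cC_{\cA(X)}$ is compact. Restrictions, norms, and tensor products preserve connective objects, since these form the image of $\ell$.

\emph{Step 1: if $\cA(s)$ has degree $\le d$, then the functor $H$ assigned to $s$ is $d$-polynomial.} The cube condition holds for connective objects, because $H\ell\simeq\ell\Lan_{\cA(s)}$. It holds for objects that are bounded below, because $H(\Sigma^{-k}V)\simeq H(\Sigma^{-k}\one)\otimes H(V)$ naturally in $V$. It then holds in general by passing to filtered colimits. In particular, the restriction functors are those of Construction~\ref{con:SpF}.

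\emph{Step 2: reduced norms.} For any $n$ in $\cF_M$, let $\bar n(V)$ be the cofiber of the split inclusion $n_\otimes(0)\to n_\otimes(V)$. Then $\bar n(\one)$ is a retract of $\one$. As $n_\otimes$ is symmetric monoidal, we have
\[\bar n(V)\simeq\bar n(\one)\otimes n_\otimes(V).\]
The functor $\bar n$ preserves zero, connective objects, and geometric realizations. Applying it to the bar construction on $\one$ shows that $\bar n(\Sigma\one)$ is $1$-connective.

\emph{Step 3: a bound on the degree.} Let $m\colon X\to Y$ lie in $\cF_M$. The object $m_\otimes(\Sigma^{-1}\one)$ is invertible, and hence compact. So it is $(-d)$-connective for some $d\ge1$, and the same $d$ works for every base change of $m$. We claim that $m_*$ has degree $\le d$.

Use the notation of Observation~\ref{obs:cube}, and write $z\colon Z\to Y$ and $m_i\colon X_i\to Z$ for the projections. Each $m_i$ lies in $\cF_M$, because an extensive subcategory contains all summand inclusions. The cube $Z^S$ is the product in $\cF_{/Z}$ of the arrows $m_{i*}\emptyset\to Z$. So its image in $\cC_{\cA(Z)}$ is the tensor product of the arrows $m_{i\otimes}(0)\to\one$, and it has total cofiber $e=\bigotimes_{i=0}^d\bar m_i(\one)$. By base change and Step~2,
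\[e\otimes z^*m_\otimes(\Sigma\one)\simeq e\otimes\bigotimes_{i=0}^dm_{i\otimes}(\Sigma\one)\simeq\bigotimes_{i=0}^d\bar m_i(\Sigma\one)\]
is $(d+1)$-connective. Tensoring with $z^*m_\otimes(\Sigma^{-1}\one)$ shows that $e$ is $1$-connective. Thus every map $\one\to e$ is null. Since $e$ is a retract of $\one$, we get $e=0$. The sum-preserving functor $z_!$ induces a colimit-preserving functor $\cC_{\cA(Z)}\to\cC_{\cA(Y)}$. Applying it shows that $[Z^S]$ is cocartesian over $Y$, which proves the claim.

Now let $\deg(m)$ be the least $d\ge1$ such that $m'_*$ has degree $\le d$ for all base changes $m'$ of $m$. This is finite by Step~3, and it is an admissible degree function. By Step~1, the given structure consists of polynomial functors. So it is the unique diagram of Corollary~\ref{cor:diagram}.
\end{proof}

\subsection{Spectral Tambara functors}
Fix an admissible degree function on $F$. We no longer assume that $\cF_M$ is extensive.

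\begin{defn}
A \emph{spectral Tambara functor} is a filtered functor $\Bispan_{M,A}(\cF)\to\Spp$ whose restriction $\Span_A(\cF)\to\Aff$ preserves finite products. We write $\Fun^\times_\fil$ for the full subcategory of these. By Lemma~\ref{lem:aff}, each has an underlying spectral Mackey functor $\Span_A(\cF)\to\Sp$.
\end{defn}

\begin{thm}\label{thm:main}
There is an equivalence
\[\NAlg(\uSp_F)\simeq\Fun^\times_\fil(\Bispan_{M,A}(\cF),\Spp).\]
Under it, evaluation of a normed algebra at $X\in\cF$ corresponds to restriction of the underlying spectral Mackey functor to $\Span_A(\cF_{/X})$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:day} with $\cI=\Span_M(\cF)$. It identifies sections $\sigma$ of $\cC\to\cI$ with the filtered functors $\cE\to\Spp$ that preserve products on each $\cA(X)$. We claim that $\sigma$ is a normed algebra if and only if $\Theta(\sigma)$ inverts all the morphisms $w_{E,f}$ of \eqref{eq:w}.

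Fix $E\to X\xrightarrow{f}Y$, and let $H\colon\uSp_F(Y)\to\uSp_F(X)$ be restriction. For $M\in\uSp_F(Y)$, evaluate $\tilde\omega$ on the pair formed by $w_{E,f}$ and the cocartesian edge $M\to HM$. This gives a morphism
\[\beta_M\colon\iota M(f_!E)\to\iota(HM)(E)\]
in $\Aff$. By Observation~\ref{obs:edge}, it is a map $\mathbb S\oplus M(f_!E)\to(HM)(E)$ that is natural in $M$. Its first component factors through $(H0)(E)=0$. So $\beta_M\simeq\iota(\beta'_M)$, where $\beta'$ is a transformation of colimit-preserving functors of $M$.

If $M$ is connective, then so are the source and target of $\beta'_M$, and $\Omega^\infty\beta'_M$ is the composite
\[(\Omega^\infty M)(f_!E)\to(\Lan_{f^*}\Omega^\infty M)(E)\to(\Omega^\infty\ell\Lan_{f^*}\Omega^\infty M)(E).\]
The first map is an equivalence because $w_{E,f}$ is the counit of $f^*\dashv f_!$. The second is then the group completion of a grouplike monoid, so it is an equivalence too. Connective objects generate under colimits and desuspensions. Hence $\beta_M$ is an equivalence for every $M$.

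Let $\gamma\colon H\sigma(Y)\to\sigma(X)$ be the map that $\sigma$ assigns to the backward morphism $f$. Then
\[\Theta(\sigma)(w_{E,f})\simeq\iota(\gamma_E)\circ\beta_{\sigma(Y)}.\]
Since $\iota$ is conservative, these are equivalences for all $E$ if and only if $\gamma$ is an equivalence. This proves the claim.

By Proposition~\ref{prop:loc}, normed algebras are therefore equivalent to the filtered functors $R\colon\cB\to\Spp$ such that $Rp$ preserves finite products on every $\cA(X)$. On this fiber, $p$ is the forgetful functor $\Span_A(\cF_{/X})\to\Span_A(\cF)$. Products on both sides are coproducts in $\cF$, and any coproduct decomposition of $X$ lifts to $\cF_{/X}$. So the condition says exactly that $R$ is a spectral Tambara functor. The last assertion follows from the description of $\tilde\omega$ on fibers.
\end{proof}

In particular, the $\infty$-category of spectral Tambara functors does not depend on the admissible degree function. We also obtain that the norms of a space-valued Tambara functor have a unique coherent refinement to polynomial maps of connective spectra:

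\begin{cor}\label{cor:conn}
Composition with $\Omega^\infty\colon\Spp\to\Spc$ is an equivalence from spectral Tambara functors with connective values to $\Fun^\times_{\mathrm{grp}}(\Bispan_{M,A}(\cF),\Spc)$.
\end{cor}
\begin{proof}
The relative adjunction $\ell\dashv\Omega^\infty$ identifies the connective objects of $\cC$ with the grouplike objects of $\cU$. Both classes are closed under restriction. So connective normed algebras in $\uSp_F$ are equivalent to grouplike normed algebras in $\uNMon_F$. By \cite[4.2.4, 4.3.6]{CHLL}, the latter are equivalent to space-valued Tambara functors, by evaluating to get a functor $\cE\to\Spc$ and then descending along $p$. Since $\Omega^\infty\tilde\omega\simeq\omega$, the composite equivalence is that of Theorem~\ref{thm:main} followed by $\Omega^\infty$.
\end{proof}

\section{Equivariant and global ring spectra}\label{sec:equiv}
We now deduce the remaining results of the introduction.

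\subsection{Finite groups and finite groupoids}
For $\cF=\xF_G$, the degree function of Proposition~\ref{prop:orbital} sends $m$ to the largest cardinality of a fiber, or to $1$ if the source of $m$ is empty. Theorem~\ref{intro:A} is the case $I=\xF_G$ of the following.

\begin{thm}\label{thm:G}
Let $G$ be a finite group and let $I\subseteq\xF_G$ be weakly extensive. The $\infty$-category of $I$-normed $G$-ring spectra, defined using the Hill--Hopkins--Ravenel norms, is equivalent to
\[\Fun^\times_\fil(\Bispan_{I,\xF_G}(\xF_G),\Spp).\]
This equivalence lifts \eqref{eq:GM}, and it extends the equivalence of \cite[5.6.3]{CHLL} for connective objects.
\end{thm}
\begin{proof}
By \cite[5.5.1, 5.5.8]{CHLL}, the equivalences \eqref{eq:GM} carry the Hill--Hopkins--Ravenel norms to a stable normed structure for $F=(\xF_G,\xF_G,\xF_G)$. By Theorem~\ref{thm:iff}, this structure is $\uSp_F$. Its restriction to $\Span_I(\xF_G)$ is the normed $\infty$-category of the context $(\xF_G,I,\xF_G)$, by the uniqueness in Corollary~\ref{cor:diagram}. Now apply Theorem~\ref{thm:main} and the proof of Corollary~\ref{cor:conn}.
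\end{proof}

For the ring context $(\mathbb G,\mathbb O,\mathbb O)$ of finite groupoids and faithful functors, Proposition~\ref{prop:orbital} applies again. The degree is now computed from the homotopy fibers, which are finite sets. Let $\mathrm{UCom}_{\mathrm{gl}}$ be the $\infty$-category of ultra-commutative global ring spectra for the family of finite groups.

\begin{cor}\label{cor:global}
There is an equivalence $\mathrm{UCom}_{\mathrm{gl}}\simeq\Fun^\times_\fil(\Bispan_{\mathbb O,\mathbb O}(\mathbb G),\Spp)$.
\end{cor}
\begin{proof}
By \cite[Theorem B]{LLP}, the left side is the $\infty$-category of normed algebras in the normed $\infty$-category of global spectra. The Mackey functor description in \cite[\S8]{LLP} exhibits the latter as a stable normed structure for $(\mathbb G,\mathbb O,\mathbb O)$. Apply Theorems~\ref{thm:iff} and~\ref{thm:main}.
\end{proof}

\begin{ex}
Let $I,J\subseteq\xF_G$ be indexing systems such that $m_*$ preserves morphisms of $J$ for all $m\in I$, as in \cite{BlH}. Then $(\xF_G,I,J)$ is a ring context of finite degree. So $J$-incomplete spectral Mackey functors have unique $I$-norms in the sense of Theorem~\ref{thm:iff}, and their normed algebras are the bi-incomplete spectral Tambara functors. The same results apply to finite continuous $G$-sets for a profinite group $G$.
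\end{ex}

Spectral Mackey functors are also defined outside ring contexts. The next example shows that they need not have norms there, which answers the question from the introduction of \cite{HJS}.

\begin{ex}\label{ex:FI}
Let $T$ be the opposite of the category of finite sets and injections, with objects $t_n$ for $n\ge0$. Two injections with a common source have finitely many amalgamations, and every retraction in $T$ is invertible. So $T$ is atomic orbital. Consider the parametrized $\infty$-category
\[X\mapsto\cC(X)=\Fun^\times(\Span(\xF[T]_{/X}),\Sp)\]
of Nardin's $T$-spectra \cite{Nar}. We claim that it has no normed structure over $\Span(\xF[T])$ with presentably symmetric monoidal values and with unit $[t_0]$ over the terminal object $t_0$.

Suppose that it does, and put $D=m_\otimes(\one\oplus\one)$ for $m\colon t_1\to t_0$. Then $D$ is dualizable, and hence compact. We have $t_n\times t_1\simeq t_n^{\amalg n}\amalg t_{n+1}$. So the restriction of $D$ to $t_n$ is $(\one\oplus\one)^{\otimes n}\otimes m'_\otimes(\one\oplus\one)$, where $m'\colon t_{n+1}\to t_n$. This has $\one^{\oplus2^n}$ as a retract.

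Taking sections is a functor $\xF[T]_{/t_n}\to\xF$ that preserves pullbacks and finite coproducts. It induces an exact functor $\phi_n\colon\cC(t_n)\to\Sp$. This sends $\one$ to $\mathbb S$, and it sends the restriction of $[t_k]$ to a sum of at most $n^k$ copies of $\mathbb S$. The compact object $D$ is a retract of a finite cell object built from shifts of the $[t_k]$. So the total rational homology of $\phi_n(D|_{t_n})$ has dimension bounded by a polynomial in $n$. This contradicts the lower bound $2^n$.
\end{ex}

\subsection{The degrees cannot be omitted}
Let $\cX$ have finite products. A \emph{Tambara functor in $\cX$} is a grouplike product-preserving functor $R\colon\Bispan(\xF_G)\to\cX$. For $x\in\cX$, the case $G=1$ of \eqref{eq:CHLL} makes each $\Map(x,R(X))$ into a connective $\mathbb E_\infty$-ring spectrum, naturally in $x$. We write $A_x$ for this ring spectrum when $X=G/G$.

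Every commutative ring $B$ gives a \emph{constant} Tambara functor $X\mapsto B^{X/G}$ in sets, whose transfers and norms are sums and products over fibers. Taking $B=\mathbb Z/2$ in \eqref{eq:CHLL} gives a normed $G$-ring spectrum with $G$-fixed points $\HF$. Theorem~\ref{intro:D} therefore follows from the next result. The proof of its first part adapts the familiar argument that perfect simplicial rings are discrete \cite[\S11]{BS}.

\begin{thm}\label{thm:nogo}
Let $\cX$ be an $\infty$-category with finite products.
\begin{enumerate}
\item If $j\colon\Sp\to\CGrp(\cX)$ is fully faithful, then no Tambara functor $R$ in $\cX$ has $R(G/G)\simeq j(\HF)$ as a commutative group.
\item If $\cX$ has finite limits, then the $\infty$-category of Tambara functors in $\cX$ is not equivalent to $\NAlg_G(\Sp_G)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that $R$ exists. Embed $\CGrp(\cX)$ fully faithfully in presheaves of connective spectra on $\cX$, so that $j(\HF)$ becomes the presheaf $A\colon x\mapsto A_x$. The endomorphism space of $A$ is discrete with two elements. So the connective cover of its endomorphism ring is $\HF$, and $A$ lifts to a presheaf of $\HF$-modules.

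For a spectrum $V$ with trivial $C_2$-action, the composite $V_{hC_2}\to V^{hC_2}\to V$ is naturally $V\otimes\tau$, where $\tau\colon\Sigma^\infty_+BC_2\to\mathbb S$ is the transfer. The map $\HF\otimes\tau$ is null as a map of modules, since it represents $2\in H^0(BC_2;\mathbb Z/2)$. For $\HF$-modules $V$, the map $V^{hC_2}\to V$ therefore extends naturally to a map $r\colon V^{tC_2}\to V$. Let $\psi$ be the endomorphism
\[A\to(A\otimes A)^{tC_2}\to A^{tC_2}\xrightarrow{\ r\ }A,\]
where the first map is the Tate diagonal \cite[\S III.1]{NS} and the second is induced by multiplication.

For a finite pointed space $K$, the Tate diagonal of $\Sigma^\infty K$ factors through the map to homotopy fixed points induced by the diagonal of $K$. Indeed, both are transformations between the same reduced excisive functors of $K$, and they agree on $S^0$. So $\psi$ sends a class $a\colon\mathbb S^k\to A_x$ to the composite
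\[\mathbb S^k\xrightarrow{\ \Delta\ }\mathbb S^k\otimes\mathbb S^k\xrightarrow{a\otimes a}A_x\otimes A_x\to A_x.\]
Thus $\psi(1)=1$, and $\psi$ vanishes on $\pi_k$ for $k>0$. Since $A\ne0$, the first fact gives $\psi\ne0$, so $\psi\simeq\id$. By the second fact, every $A_x$ is then discrete. Hence $\Map(j\mathbb S^{-1},A)$ is discrete. This contradicts $\pi_1\Map(\mathbb S^{-1},\HF)\cong\mathbb Z/2$.

(2) The forgetful functor $\NAlg_G(\Sp_G)\to\Sp_G$ is conservative and preserves limits, and its target is stable. So every $0$-truncated object of $\NAlg_G(\Sp_G)$ is terminal, although not every object is. It therefore suffices to show that if all $0$-truncated Tambara functors in $\cX$ are terminal, then every Tambara functor $R$ in $\cX$ is terminal.

Let $B\in\cX$ be the fiber over $0$ of the self-map $a\mapsto a^2-a$ of $R(G/G)$. Let $e\in\pi_0A_x$ be idempotent. On the higher homotopy groups of the component of $e$, this self-map acts as multiplication by the unit $2e-1$. Hence $\Map(x,B)$ is the discrete set of idempotents of $\pi_0A_x$. This set is a Boolean ring, naturally in $x$. By the Yoneda lemma, the corresponding constant Tambara functors are represented by a $0$-truncated Tambara functor $X\mapsto B^{X/G}$ in $\cX$.

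By assumption this Tambara functor is terminal, so $0=1$ in every $\pi_0A_x$. Restrictions are ring maps, so $0=1$ in every $\pi_0\Map(x,R(X))$. All these ring spectra are then zero, and $R$ is terminal.
\end{proof}

\end{document}
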